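\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\Arr}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\en}{\mathsf{E}}
\newcommand{\Fo}{F{\o}lner }
\newcommand{\sd}{\bigtriangleup}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fct}[thm]{Fact}

\begin{document}

\title[Faithful and isomorphic zero-dimensional extensions]{Faithful and isomorphic zero-dimensional extensions of amenable group actions}
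\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countably infinite amenable group act on a compact metric space $X$. We prove that for every free, weakly mixing action $(Z,\kappa)$ there is a faithful zero-dimensional extension of $X$ in which the preimage of each invariant measure $\mu$ is isomorphic to $\mu\times\kappa$. If the action on $X$ is free, this extension can be made almost one-to-one. We also prove that every $X$ has a zero-dimensional extension whose factor map is an isomorphism for every ergodic measure, and which is faithful up to one real parameter. For free actions, a faithful principal extension can be made isomorphic over a residual set of measures, but in general not over all of them. These results strengthen Huczek's theorem on faithful principal extensions.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
In this paper we study how closely a zero-dimensional extension can reproduce the invariant measures of an amenable group action. Huczek \cite{H} proved that every free action has a zero-dimensional extension which is faithful and principal; for the integers this is due to Downarowicz and Huczek \cite{DH1}, with no freeness assumption. Such an extension preserves the simplex of invariant measures and the entropy function, but these theorems do not identify the lifted measures. The ideal would be an extension which is faithful and also an isomorphism for every measure. It exists under the small boundary property (see \cite{DK,KS}), and the survey \cite{DK} asks what happens in general.

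We show that each half of this ideal can be attained. A faithful extension can be built so that every measure $\mu$ lifts to $\mu\times\kappa$, where $\kappa$ is prescribed in advance (Theorem \ref{thm:product}). Taking $\kappa$ of entropy zero recovers Huczek's theorem, now with an almost one-to-one factor map. A faithful principal extension can also be made isomorphic over a residual set of measures (Theorem \ref{thm:generic}). If faithfulness is relaxed by one real parameter, then every action has a zero-dimensional extension which is an isomorphism for \emph{all} ergodic measures (Theorem \ref{thm:isomorphic}). The two halves cannot be combined, even for free actions and even if the isomorphisms need not be given by the factor map (Theorem \ref{thm:sharp}). We do not settle the question of \cite{DJLQ}, which asks for a zero-dimensional system with the same simplex and isomorphic measures, without any factor map. Theorem \ref{thm:product} answers it only after multiplication by $\kappa$.

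The main tool is Theorem \ref{thm:face}, a relative version of the realization of faces by Downarowicz \cite{D} and by Frej and Huczek \cite{FH}. Its predecessors for a single measure are the relative Jewett--Krieger theorem of Weiss \cite{W} and the almost one-to-one models of Furstenberg and Weiss \cite{FuW}. The idea of replacing blocks with bad statistics comes from \cite{D}, and that of cutting a product space along graphs of functions from \cite{DH1,H}. We arrange the block codes as an inverse system, so that the boundaries of tiles from different steps never have to be controlled together. The proof of Theorem \ref{thm:isomorphic} is independent of the others and uses no tilings. It rests on the principle that minimizers of a ferromagnetic energy do not cross, known from Aubry--Mather theory \cite{B}; compare the random field Ising model \cite{AW}.

\section{Preliminaries}
\label{sec:prelim}
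\subsection{Amenable groups}
Throughout, $G$ is a countably infinite amenable group with unit $e$. A nonempty finite set $T\subset G$ is \emph{$(E,\delta)$-invariant} if $\abs{ET\sd T}\le\delta\abs{T}$. A statement holds for \emph{sufficiently invariant} $T$ if, for some nonempty finite $E$ and some $\delta>0$, it holds for all $(E,\delta)$-invariant $T$. The terms of a \emph{\Fo sequence} are eventually $(E,\delta)$-invariant for all such $E$ and $\delta$; their cardinalities tend to infinity.

If $F$ is finite and $e\in F$, the \emph{$F$-core} of $T$ is $T_F=\set{g\in T:Fg\subset T}$. Given $F$ and $\delta$, we have $\abs{T_F}\ge(1-\delta)\abs{T}$ for sufficiently invariant $T$.

\subsection{Actions and their extensions}
A \emph{system} is a nonempty compact metric space $X$ with an action of $G$ by homeomorphisms. We write $\CM_G(X)$ for the set of invariant Borel probability measures, with the weak-star topology. A \emph{face} of $\CM_G(X)$ is a nonempty compact convex subset which contains almost all ergodic components of each of its elements.

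A point is \emph{free} if its stabilizer is trivial. A system is \emph{free} if all its points are free, and \emph{topologically free} if the free points are dense. A measure is \emph{free} if almost all points are free. All measure-preserving actions are on standard probability spaces.

An \emph{extension} is a continuous equivariant surjection $\pi:Y\to X$ between systems. By amenability it maps $\CM_G(Y)$ onto $\CM_G(X)$.

\begin{defn}
The extension $\pi$ is \emph{faithful} if it is injective on $\CM_G(Y)$. It is \emph{an isomorphism for $\nu$} if it is injective on a Borel set of full measure $\nu$. It is \emph{almost one-to-one} if the union of its one-point fibers is dense in $Y$.
\end{defn}

A map between two extensions of $X$ is said to be \emph{over $X$} if it commutes with the projections onto $X$. In an almost one-to-one extension every nonempty open set contains the preimage of a nonempty open set. Hence minimality, transitivity and topological (weak) mixing pass from $X$ to $Y$.

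\begin{fct}\label{fct:density}
Let $\pi$ be faithful and let $\nu'\ll\nu$ be invariant measures on $Y$. Then $d\nu'/d\nu$ is a function of $\pi(y)$. In particular, the preimages of ergodic measures are ergodic, and conditional expectations given $X$ can be computed separately on each ergodic component.
\end{fct}
Indeed, multiplying $\nu$ by $(d\pi\nu'/d\pi\nu)\circ\pi$ gives an invariant preimage of $\pi\nu'$, which must be $\nu'$.

\begin{fct}\label{fct:almost}
Let $\pi$ be faithful, with one-point fibers over a dense subset of $X$. Then the closure of the union of all one-point fibers is an almost one-to-one extension of $X$ which carries all of $\CM_G(Y)$.
\end{fct}
This closure is invariant and maps onto $X$, so it carries a preimage of every invariant measure. The next fact follows from compactness.

\begin{fct}\label{fct:onepoint}
Let an extension have one-point fibers over an invariant Borel set $D$. Then small neighborhoods of a point of $D$ have preimages of small diameter, and the inverse map is continuous on $D$. Every invariant measure concentrated on $D$ has a unique preimage, for which the extension is an isomorphism.
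\end{fct}

\subsection{Arrays}
Let $\Arr=\set{0,1}^{\N\times G}$, with the action $(g\eta)_{n,h}=\eta_{n,hg}$. Its elements are \emph{arrays}, with rows indexed by $\N=\set{1,2,\ldots}$ and columns indexed by $G$. We write $\eta[n,F]$ for the restriction of $\eta$ to $\set{1,\ldots,n}\times F$. Arrays are partially ordered coordinatewise, and $\vee,\wedge$ denote the coordinatewise maximum and minimum. We fix a function $J:G\to(0,1)$ with $\sum_gJ(g)=1$, and equip $X\times\Arr$ with the metric
\[d\big((x,\eta),(x',\eta')\big)=d_X(x,x')+\sum_{n,g}2^{-n}J(g)\abs{\eta_{n,g}-\eta'_{n,g}}.\]

\subsection{Entropy}
Let $\pi:Y\to X$ be an extension, $\nu\in\CM_G(Y)$, and $\CP$ a finite partition of $Y$. We denote by $H(\nu,\CP|X)$ the Shannon entropy of $\CP$ conditioned on the Borel sets lifted from $X$. With $\CP^E=\bigvee_{g\in E}g^{-1}\CP$, we put
\[h(\nu,\CP|X)=\inf_E\frac1{\abs{E}}H(\nu,\CP^E|X),\qquad h(\nu|X)=\sup_{\CP}h(\nu,\CP|X).\]
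The infimum is also the limit along any \Fo sequence, and the supremum can be computed along any refining sequence of partitions which generates the Borel sets. The extension is \emph{principal} if $h(\nu|X)=0$ for all $\nu$. For a product measure we have $h(\mu\times\kappa|X)=h(\kappa)$.

\begin{fct}\label{fct:usc}
If $\CP$ is clopen, then $H(\nu,\CP|X)$ and $h(\nu,\CP|X)$ are upper semicontinuous in $\nu$. This remains true if we condition in addition on a finite clopen partition.
\end{fct}
To check this at a given $\nu$, approximate the Borel sets of $X$ by finite partitions with $\pi\nu$-null boundaries, as in \cite[Section 2]{H}.

\section{Faithful and isomorphic extensions of amenable group actions}
\label{sec:main}

In this section we prove four theorems. The first one prescribes all the measures of a faithful extension.

\begin{thm}\label{thm:product}
Let $X$ be a system and $(Z,\kappa)$ a nonatomic measure-preserving action of $G$. Assume that $X$ or $\kappa$ is free. The following are equivalent:
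\begin{enumerate}
\item $\mu\times\kappa$ is ergodic for every ergodic $\mu\in\CM_G(X)$.
\item There is a faithful extension $\pi:Y\to X$, with $Y$ free and zero-dimensional, such that for every $\nu\in\CM_G(Y)$ the action $(Y,\nu)$ is isomorphic over $X$ to $(X\times Z,\pi\nu\times\kappa)$.
\end{enumerate}
When these hold, all the isomorphisms can be given by a single Borel map. If $X$ is topologically free, $\pi$ can in addition be made almost one-to-one.
\end{thm}

Condition (1) holds for every $X$ if $\kappa$ is weakly mixing, and the extension is principal if $h(\kappa)=0$. A generic action of $G$ is free, weakly mixing and of entropy zero \cite{GK,KP,FoW}, so Theorem \ref{thm:product} contains both main theorems of \cite{H}. Other choices of $\kappa$ preserve more. For example, if $\kappa$ is mixing, then all mixing measures have mixing preimages.

The next two theorems concern extensions which add nothing to the measures.

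\begin{thm}\label{thm:generic}
Let $X$ be a free system and $\mu_1,\mu_2,\ldots\in\CM_G(X)$. There are a faithful, principal, almost one-to-one, zero-dimensional extension $\pi:Y\to X$ and a dense $G_\delta$ subset of $\CM_G(X)$ containing all the $\mu_j$, such that $\pi$ is an isomorphism for the preimage of every measure in this subset.
\end{thm}

\begin{thm}\label{thm:isomorphic}
For every system $X$ there are a zero-dimensional extension $\pi:Y\to X$ and a continuous function $\phi:Y\to[0,1]$ with the following properties:
\begin{enumerate}
\item $\pi$ is an isomorphism for every ergodic $\nu\in\CM_G(Y)$.
\item An ergodic $\nu\in\CM_G(Y)$ is determined by $\pi\nu$ and the number $\int\phi\,d\nu$.
\item For every clopen partition $\CP$ of $Y$ there is a constant $c$ such that
\[H(\nu,\CP^E|X)\le\log(c\abs{E}+1)\]
for all $\nu\in\CM_G(Y)$ and all finite $E\subset G$. In particular, $\pi$ is principal.
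\end{enumerate}
\end{thm}

The last theorem marks the limits of these results. Theorem \ref{thm:product} fails for finite $Z$, the residual set in Theorem \ref{thm:generic} cannot be replaced by the whole simplex, and the parameter in Theorem \ref{thm:isomorphic} cannot be removed.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item Let $X=[0,1]^G\times X_0$, where $X_0$ is any system (for instance a free one). Every faithful zero-dimensional extension of $X$ has an ergodic measure whose conditional measures over $X$ are nonatomic.
\item For $G=\bigoplus_{\N}\Z/2\Z$ and for $G=\Z$ there is a free system $X$ such that every faithful zero-dimensional extension of $X$ has an ergodic measure which is not isomorphic to its image by any map.
\end{enumerate}
\end{thm}

We first prepare the tools for Theorems \ref{thm:product} and \ref{thm:generic}.

\subsection{Quasitilings and towers}

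\begin{defn}
A \emph{quasitiling} is a family of pairwise disjoint \emph{tiles} $Tc\subset G$, where $c\in G$ and the \emph{shapes} $T\ni e$ range over a finite family of finite sets. It is \emph{$\alpha$-covering} if the union of the tiles has lower density at least $\alpha$ along every \Fo sequence. A \emph{dynamical quasitiling} of a system $\Omega$ is given by finitely many shapes $T$ and clopen sets $\Omega_T$, such that for each $\omega\in\Omega$ the sets $Tc$ with $c\omega\in\Omega_T$ form a quasitiling.
\end{defn}

We use two known results.

\begin{thm}[\cite{DH2}]\label{thm:quasitiling}
Every free zero-dimensional system has, for every nonempty finite $E\subset G$ and $\delta>0$, a $(1-\delta)$-covering dynamical quasitiling with $(E,\delta)$-invariant shapes.
\end{thm}

\begin{thm}[\cite{OW}, see also \cite{KS}]\label{thm:towers}
Let $\mu\in\CM_G(X)$ be free. For every nonempty finite $E\subset G$ and $\delta>0$ there are finitely many $(E,\delta)$-invariant sets $T_j\ni e$ and Borel sets $K_j\subset X$, such that the sets $tK_j$ $(t\in T_j)$ are pairwise disjoint and have total measure greater than $1-\delta$.
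\end{thm}

\subsection{The array representation}

\begin{lem}\label{lem:cover}
Let $D$ be an invariant set of free points in a system $V$, zero-dimensional in the relative topology. There is a free zero-dimensional extension $p:\Omega\to V$ with one-point fibers over $D$.
\end{lem}
\begin{proof}
By the separation theorem for dimension zero \cite[Section 1.2]{E}, the space $V$ has a base $(O_n)$ such that every $\partial O_n$ misses $D$. Let $\Omega_0\subset V\times\Arr$ consist of the pairs $(v,\eta)$ such that
\[gv\in O_n\implies\eta_{n,g}=1,\qquad gv\notin\overline{O_n}\implies\eta_{n,g}=0.\]
This is an extension of $V$ with one-point fibers over $D$. The array determines $v$, so $\Omega_0$ is zero-dimensional.

Fix $s\ne e$. The open, $s$-invariant set $N_s=\set{\omega\in\Omega_0:s\omega\ne\omega}$ is a disjoint union of countably many clopen sets $A_j$ with $sA_j\cap A_j=\emptyset$. By induction on $j$, give each $\omega\in A_j$ the least color in $\set{0,1,2}$ not already given to $s\omega$ or $s^{-1}\omega$. This defines a locally constant function $\chi_s$ on $N_s$ with $\chi_s(s\omega)\ne\chi_s(\omega)$.

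Let $\Omega$ consist of all $(\omega,(a^s)_{s\ne e})$, where $\omega\in\Omega_0$ and $a^s\in\set{0,1,2}^G$, such that $a^s_{sg}\ne a^s_g$ for all $g$, and $a^s_g=\chi_s(g\omega)$ whenever $g\omega\in N_s$. With the shift on each $a^s$, this is a free zero-dimensional system. It has one-point fibers over the free points of $\Omega_0$. It maps onto $\Omega_0$, because the positions at which $a^s$ is not prescribed form cosets $\langle s\rangle g$, and each coset can be properly colored with three colors.
\end{proof}

Until the end of Subsection \ref{sub:construct} we work with the following data. We have an extension $\rho:W\to X$, a countable base $(U_n)$ of $W$, and a face $\CF_W$ of $\CM_G(W)$. We let $W^\circ$ be the Borel set of free points whose orbits miss every $\partial U_n$, and we assume that
\begin{equation}\label{eq:setting}
\rho(\CF_W)=\CM_G(X)\qquad\text{and}\qquad\theta(W^\circ)=1\ \text{ for all }\theta\in\CF_W.
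\end{equation}

We may assume that each set occurs in the sequence $(U_n)$ infinitely often. Put $V=X\times\Arr$ and define the equivariant Borel injection
\[\iota:W\to V,\qquad\iota(w)=\big(\rho(w),(1_{U_n}(gw))_{n,g}\big).\]
It is continuous at every point of $W^\circ$. Therefore it maps $\CF_W$ by an affine homeomorphism onto a face $\CF$ of $\CM_G(V)$.

Let $D_n\subset V$ be the set of points obtained from points of $\iota(W^\circ)$ by changing the first $n$ rows arbitrarily, and let $D=\bigcup_nD_n$. The rows beyond the $n$th determine the original point $w$, and they do so continuously, because the sets $U_m$ with $m>n$ still form a base. It follows that $D_n$ is an invariant Borel set of free points, and that its projection to $\Arr$ is a topological embedding. So $D_n$ is zero-dimensional.

A point of $D$ lies in $D_n$ if and only if its rows $m$ and $m'$ agree whenever $m,m'>n$ and $U_m=U_{m'}$. Thus $D_n$ is closed in $D$. A separable metric space which is a countable union of closed zero-dimensional subsets is zero-dimensional \cite[Section 1.3]{E}, so Lemma \ref{lem:cover} applies to $D$. We fix the resulting extension $p:\Omega\to V$. Note that $D$ has full measure for every element of $\CF$, and that changing finitely many rows never takes a point out of $D$.

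\subsection{The block code}
Let $\varphi:V\to[0,1]^r$ be a continuous function depending only on $x$ and on a block $\eta[n,F]$, where $F\ni e$ is finite. We call it a \emph{test}. Using the maximum norm in $\mathbb R^r$, define
\[C=\set{\int\varphi\,d\theta:\theta\in\CF},\qquad\Delta_T(v)=\dist\Big(\frac1{\abs{T}}\sum_{g\in T}\varphi(gv),\,C\Big).\]
The set $C$ is compact and convex, so the distance to $C$ is a convex function. The next lemma says that good blocks exist over every point of $X$.

\begin{lem}\label{lem:blocks}
Let $\varphi$ be a test and $\delta>0$. If $T$ is sufficiently invariant, then for every $x\in X$ there is an array $\eta$ with $\Delta_T(x,\eta)<\delta$.
\end{lem}
\begin{proof}
Otherwise there are a \Fo sequence $(T_j)$ and points $x_j$ with $\Delta_{T_j}(x_j,\eta)\ge\delta$ for all $\eta$. We may assume that the measures $\abs{T_j}^{-1}\sum_{g\in T_j}\delta_{gx_j}$ converge to some $\mu\in\CM_G(X)$. Choose $\theta\in\CF$ over $\mu$, and let $\bar\varphi(x)$ be the conditional expectation of $\varphi$ given $x$ under $\theta$.

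Put $\gamma=\delta/7$. Fix one $(1-\gamma)$-covering quasitiling of $G$ whose shapes $S$ satisfy $\abs{S_F}\ge(1-\gamma)\abs{S}$, and let $S_0$ be the union of $F$ and all the shapes. Under $\theta$, the conditional distribution of $\eta[n,S_0]$ given $x$ is a measurable map from $X$ to a finite-dimensional simplex. Approximate it by a continuous map $x\mapsto\beta_x$ into that simplex, with mean $\ell^1$-error less than $\gamma/\abs{S_0}$. For $s\in(S_0)_F$ let
\[\psi_s(x)=\int\varphi(x,s\eta)\,d\beta_{s^{-1}x}(\eta).\]
This function is continuous. Since $\theta$ is invariant, it lies within $\gamma/\abs{S_0}$ of $\bar\varphi$ in $L^1(\mu)$. Hence the continuous function $R=\sum_s\|\psi_s-\psi_e\|$ satisfies $\int R\,d\mu\le2\gamma$.

Now choose $\eta$ at random. Independently for each tile $Sc$, draw $(c\eta)[n,S]$ from the corresponding marginal of $\beta_{cx_j}$, and set all remaining entries to $0$. If $g=sc$ with $s\in S_F$, then
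\[\E\,\varphi(gx_j,g\eta)=\psi_s(gx_j),\]
which is within $R(gx_j)$ of $\psi_e(gx_j)$. For large $j$, such $g$ make up a fraction at least $1-3\gamma$ of $T_j$. So the expected average of $\varphi(gx_j,g\eta)$ over $T_j$ is within $5\gamma+o(1)$ of $\int\psi_e\,d\mu$, and hence within $6\gamma+o(1)$ of $\int\varphi\,d\theta\in C$. Each term of the average is independent of all but a bounded number of the others, so the variance is $O(1/\abs{T_j})$. For large $j$, some $\eta$ therefore has $\Delta_{T_j}(x_j,\eta)<\delta$, a contradiction.
\end{proof}

\begin{lem}\label{lem:code}
Let $\CU$ be a neighborhood of $\CF$ in $\CM_G(V)$ and let $\eps>0$. There are $n\in\N$ and a continuous equivariant map $\Psi:\Omega\to V$ such that:
\begin{enumerate}
\item[(P1)] $\Psi(\omega)$ and $p(\omega)$ differ only in the first $n$ rows of the array.
\item[(P2)] $\Psi\theta\in\CU$ for every $\theta\in\CM_G(\Omega)$.
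\item[(P3)] The clopen set $B$ of those $\omega$ for which $\Psi(\omega)$ and $p(\omega)$ differ in column $e$ has $\theta(B)<\eps$ whenever $\theta\in\CM_G(\Omega)$ and $p\theta\in\CF$.
\end{enumerate}
Given a free measure $\mu_*\in\CM_G(X)$ and $n_*\in\N$, one can replace \textup{(P3)} with:
\begin{enumerate}
\item[(P3$'$)] There is a Borel map $\sigma:X\to\set{0,1}^{n_*}$ such that, for every $\theta\in\CM_G(\Omega)$ over $\mu_*$, the first $n_*$ entries in column $e$ of $\Psi(\omega)$ equal $\sigma(x)$ with probability greater than $1-\eps$. Here $x$ is the image of $\omega$ in $X$.
\end{enumerate}
In either case, given a point $(x_*,\eta_*)\in V$ with $x_*$ free, and a neighborhood $N$ of this point, one can also require:
\begin{enumerate}
\item[(P4)] $\Psi(\omega)\in N$ for every $\omega$ over $x_*$.
\end{enumerate}
\end{lem}
\begin{proof}
By compactness there are a test $\varphi$ and $\delta>0$ such that $\CU$ contains every invariant $\theta$ with $\dist(\int\varphi\,d\theta,C)\le6\delta$. Let $n,F$ be the parameters of the test. When (P3$'$) or (P4) is wanted, enlarge them so that $n\ge n_*$, and so that $N$ contains all $(x_*,\eta)$ with $\eta[n,F]=\eta_*[n,F]$.

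To \emph{paste} an array $\eta'$ onto a set $Tc$ in $(x,\eta)$ will mean to replace $\eta_{m,tc}$ by $\eta'_{m,t}$ for all $m\le n$ and $t\in T$. The resulting point $v$ satisfies $\varphi(tcv)=\varphi(t(cx,\eta'))$ for $t\in T_F$. We obtain $\Psi(\omega)$ from $p(\omega)$ by pasting, so (P1) will hold.

\medskip\noindent\emph{Step 1: properties \textup{(P2)} and \textup{(P3)}.}
Let $\theta\in\CF$. Almost all its ergodic components lie in $\CF$, so by the mean ergodic theorem $\int\Delta_E\,d\theta\to0$ as $E$ runs through a \Fo sequence. By compactness there is a finite family $\CE$ of finite sets such that each $\theta\in\CF$ satisfies
\begin{equation}\label{eq:small}
\int\Delta_E\,d\theta<\frac{\eps\delta}4\quad\text{for some }E\in\CE.
\end{equation}
If $T$ is sufficiently invariant, the average of $\varphi$ over $T$ is uniformly close to the average over $g\in T$ of its averages over $Eg$. By convexity,
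\begin{equation}\label{eq:convex}
\Delta_T(v)\le\frac1{\abs{T}}\sum_{g\in T}\Delta_E(gv)+\frac\delta2\qquad(v\in V,\ E\in\CE).
\end{equation}
Theorem \ref{thm:quasitiling} gives a $(1-\delta)$-covering dynamical quasitiling of $\Omega$ whose shapes $T$ satisfy \eqref{eq:convex}, the conclusion of Lemma \ref{lem:blocks}, and $\abs{T_F}\ge(1-\delta)\abs{T}$. For each shape choose a clopen set $A_T\subset\Omega$ with
\[\set{\Delta_T\circ p\le\delta}\subset A_T\subset\set{\Delta_T\circ p<2\delta}.\]
The inequality in Lemma \ref{lem:blocks} is an open condition on $x$, and $\Omega$ is zero-dimensional. Hence there is a locally constant map $\omega\mapsto\eta^{T,\omega}$ with $\Delta_T(x,\eta^{T,\omega})<\delta$, where $x$ is the image of $\omega$.

Define $\Psi(\omega)$ by pasting $\eta^{T,c\omega}$ onto every tile $Tc$ of $\omega$ for which $c\omega\notin A_T$. This map is continuous and equivariant. On each tile, changed or not, the average of $\varphi(g\Psi(\omega))$ is within $3\delta$ of $C$. Thus the averages along a \Fo sequence are within $4\delta+o(1)$ of $C$. Integrating, we get
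\begin{equation}\label{eq:near}
\dist\Big(\int\varphi\circ\Psi\,d\theta,\,C\Big)\le4\delta\qquad\text{for all }\theta\in\CM_G(\Omega).
\end{equation}

Suppose that $p\theta\in\CF$, and take $E$ from \eqref{eq:small} for $p\theta$. By \eqref{eq:convex}, each changed tile satisfies
\[\abs{Tc}\le\frac2\delta\sum_{g\in Tc}\Delta_E(gp(\omega)).\]
Sum over the changed tiles which meet a large \Fo set, divide by its cardinality and integrate. In the limit this gives $\theta(B)\le\frac2\delta\int\Delta_E\,d(p\theta)<\eps/2$.

\medskip\noindent\emph{Step 2: property \textup{(P3$'$)}.}
This step is performed only if (P3$'$) is wanted. Let $S$ be the union of the shapes from Step 1. Apply Theorem \ref{thm:towers} to $\mu_*$ to get towers of total measure greater than $1-\eps/2$, whose shapes $T_j$ satisfy the conclusion of Lemma \ref{lem:blocks} and
\[\abs{(T_j)_F}\ge(1-\delta)\abs{T_j},\qquad\abs{SS^{-1}T_j\setminus T_j}\le\delta\abs{T_j}.\]
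After subdividing the bases $K_j$ and shrinking them slightly, we may assume that they are compact and that there are arrays $\eta^j$ with $\Delta_{T_j}(x,\eta^j)<\delta$ for $x\in K_j$. Choose clopen neighborhoods $\hat K_j\subset\Omega$ of their preimages, so small that this inequality persists and the sets $t\hat K_j$ $(t\in T_j)$ are pairwise disjoint.

Modify $\Psi(\omega)$ by pasting $\eta^j$ onto $T_jc$ whenever $c\omega\in\hat K_j$. These new tiles are pairwise disjoint. An old tile which meets $T_jc$ lies in $SS^{-1}T_jc$. So the new tiles, together with the old tiles disjoint from them, form a $(1-2\delta)$-covering quasitiling. On each of its tiles the average of $\varphi$ is within $3\delta$ of $C$, and \eqref{eq:near} now holds with $5\delta$. Finally, if $\omega$ lies over $tK_j$ with $t\in T_j$, then the first $n$ entries in column $e$ of $\Psi(\omega)$ are those in column $t$ of $\eta^j$. This gives (P3$'$) with $\eps/2$.

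\medskip\noindent\emph{Step 3: property \textup{(P4)}.}
Take a finite set $L\supset F$ with $\abs{F}^2/\abs{L}<\min\set{\delta,\eps/2}$. Since $x_*$ is free, its fiber in $\Omega$ has a clopen neighborhood $A$ such that the sets $gA$ $(g\in L)$ are pairwise disjoint. Modify $\Psi(\omega)$ once more, by pasting $\eta_*$ onto $Fc$ whenever $c\omega\in A$. These sets $Fc$ are pairwise disjoint, and (P4) holds. Every invariant measure gives $A$ mass at most $1/\abs{L}$. So the modification affects column $e$, or the value of $\varphi$, with probability at most $\abs{F}^2/\abs{L}$. Hence \eqref{eq:near} holds with $6\delta$, which gives (P2), and (P3) or (P3$'$) holds with $\eps$.
\end{proof}

\subsection{Constructing the faithful extensions}\label{sub:construct}
Given maps $\Psi_1,\Psi_2,\ldots$ from Lemma \ref{lem:code}, define
\begin{align*}
Y_k&=\set{(\omega_0,\ldots,\omega_k)\in\Omega^{k+1}:p(\omega_{l-1})=\Psi_l(\omega_l)\text{ for }1\le l\le k},\\
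Y&=\set{(\omega_0,\omega_1,\ldots):(\omega_0,\ldots,\omega_k)\in Y_k\text{ for all }k}.
\end{align*}
All coordinates of $y\in Y$ lie over the same point $\pi(y)\in X$. Since $p$ is onto, every $\omega_k$ occurs as the last coordinate of a point of $Y_k$. By compactness, $\pi:Y\to X$ is onto. Thus $Y$ is a free zero-dimensional extension of $X$.

Let $q_k:Y_k\to V$ be given by $q_k(\omega_0,\ldots,\omega_k)=p(\omega_k)$. By (P1), if $p(\omega_l)\in D$ then $p(\omega_{l-1})\in D$. Therefore $q_k$ has one-point fibers over $D$, and we denote its inverse by $\Phi_k:D\to Y_k$. We write $d_k$ for the maximum of the distances in $\Omega$ between the coordinates $0,\ldots,k$.

The maps will be chosen inductively, $\Psi_{k+1}$ being chosen when $Y_k$ is already known. In any such construction we can arrange the following.
\begin{equation}\label{eq:singleton}
\parbox{0.85\textwidth}{\emph{The fibers of $\pi$ over a prescribed countable set of free points of $\rho(W^\circ)$ consist of one point.}}
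\end{equation}
Indeed, list these points as $x_0,x_1,\ldots$, each infinitely often, and choose $(x_k,\eta_k)\in D$. By Fact \ref{fct:onepoint}, this point has a neighborhood $N$ such that $q_k^{-1}(N)$ has $d_k$-diameter less than $2^{-k}$. If $\Psi_{k+1}$ satisfies (P4) for this point and this $N$, then $\pi^{-1}(x_k)$ has $d_k$-diameter less than $2^{-k}$.

\begin{thm}\label{thm:face}
Under the assumption \eqref{eq:setting}, there is a free zero-dimensional extension $\pi:Y\to X$ satisfying \eqref{eq:singleton}, with the following property. There are invariant Borel sets $W'\subset W$ and $Y'\subset Y$, of full measure for all elements of $\CF_W$ and of $\CM_G(Y)$ respectively, and an equivariant Borel bijection $W'\to Y'$ over $X$ which induces an affine homeomorphism of $\CF_W$ onto $\CM_G(Y)$.
\end{thm}
\begin{proof}
Suppose that $Y_k$ has been constructed. There is $\eps_k>0$ with the following property:
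\begin{equation}\label{eq:stable}
\parbox{0.85\textwidth}{if $a,a'$ are jointly distributed random points of $Y_k$, the law of $q_k(a)$ lies in $\CF$, and $\E\,d(q_k(a),q_k(a'))\le\eps_k$, then $\E\,d_k(a,a')<2^{-k}$.}
\end{equation}
Otherwise, a weak-star limit of joint laws would give $a,a'$ with $\E\,d_k(a,a')\ge2^{-k}$ and $q_k(a)=q_k(a')\in D$ almost surely, which is impossible. For $k\ge1$ we also require $\eps_k\le\eps_{k-1}/2$.

Let $\CU_k$ be a neighborhood of $\CF$ contained in its $2^{-k}$-neighborhood, for a fixed metric on $\CM_G(V)$. For $k\ge1$ let $B_k$ be the set in (P3) for $\Psi_k$. By the preceding step of the induction, the compact set $\set{p\theta:\theta(B_k)\ge\eps_{k-1}/2}$ misses $\CF$, and we take $\CU_k$ disjoint from it. By invariance and the definition of $d$, every $\theta\in\CM_G(\Omega)$ with $p\theta\in\CU_k$ then satisfies
\begin{equation}\label{eq:step}
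\int d(\Psi_k(\omega),p(\omega))\,d\theta\le\theta(B_k)<\frac{\eps_{k-1}}2.
\end{equation}
Let $\Psi_{k+1}$ satisfy (P1)--(P3) for $\CU_k$ and $\eps_k/2$, and (P4) as needed for \eqref{eq:singleton}. This completes the induction.

\medskip
Let $\nu\in\CM_G(Y)$, and put $v_k(y)=p(\omega_k)$ for $y=(\omega_0,\omega_1,\ldots)$. Since $v_k=\Psi_{k+1}(\omega_{k+1})$, the law of $v_k$ lies in $\CU_k$. By \eqref{eq:step}, $\int d(v_{k-1},v_k)\,d\nu<\eps_{k-1}/2$. Hence $\Lambda(y)=\lim_kv_k(y)$ exists almost everywhere, and
\begin{equation}\label{eq:lambda}
\int d(v_k,\Lambda)\,d\nu\le\eps_k.
\end{equation}
The sets $\CU_k$ shrink to $\CF$, so $\Lambda\nu\in\CF$. Apply \eqref{eq:stable} to $a=\Phi_k(\Lambda(y))$ and $a'=(\omega_0,\ldots,\omega_k)$. As the bounds $2^{-k}$ are summable,
\begin{equation}\label{eq:inverse}
\Phi_k(\Lambda(y))\to y\quad\text{coordinatewise, for $\nu$-almost every }y.
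\end{equation}

Conversely, let $v$ be a random point with law $\theta\in\CF$. Apply \eqref{eq:stable} to $a=\Phi_k(v)$ and to the point $a'$ formed by the coordinates $0,\ldots,k$ of $\Phi_{k+1}(v)$; this is allowed by \eqref{eq:step} for $k+1$. It follows that almost surely $\Phi_k(v)$ converges coordinatewise to a point $\Phi(v)\in Y$.

For $l\le m$, the image under $p$ of the $l$th coordinate of $\Phi_m(v)$ has its law in $\CU_l$, and for $l=m$ this image is $v$. Summing \eqref{eq:step} over $l=k+1,\ldots,m$ and letting $m\to\infty$, we get $\E\,d(v_k(\Phi(v)),v)\le\eps_k$. Thus $\Lambda(\Phi(v))=v$ almost surely.

The limits $\Phi$ and $\Lambda$ are equivariant Borel maps over $X$, defined on invariant Borel sets which do not depend on the measure. By \eqref{eq:inverse} and the last paragraph, they are mutually inverse almost everywhere for all the measures in question. So $\nu\mapsto\Lambda\nu$ is an affine bijection of $\CM_G(Y)$ onto $\CF$. By \eqref{eq:lambda} it is a uniform limit of continuous maps, hence a homeomorphism. The required map is $\Phi\circ\iota$, from $W'=\set{w\in W^\circ:\Lambda\Phi\iota(w)=\iota(w)}$ onto its image $Y'$.
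\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By Fact \ref{fct:density}, (2) implies (1). Assume (1). We may regard $\kappa$ as an invariant measure on a zero-dimensional system $Z$. Let
\[W=X\times Z,\qquad\CF_W=\set{\mu\times\kappa:\mu\in\CM_G(X)}.\]
By (1), the ergodic components of $\mu\times\kappa$ are the products of $\kappa$ with those of $\mu$. So $\CF_W$ is a face. It projects bijectively onto $\CM_G(X)$ and consists of free measures.

Fix a continuous injection $t:Z\to[0,1]$. Consider the sets
\[\set{(x,z):z\in A,\ f(x)>t(z)},\]
where $A\subset Z$ is clopen and $f$ ranges over a countable dense subset of $C(X,\mathbb R)$. They form a countable base of $W$. The boundary of such a set lies in $\set{f(x)=t(z)}$, so it contains at most one point over each $x$. As $\kappa$ is nonatomic, \eqref{eq:setting} holds. Moreover, if $x$ is free, then $(x,z)\in W^\circ$ for all but countably many $z$.

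Theorem \ref{thm:face} now gives (2), with a single Borel map. If $X$ is topologically free, use \eqref{eq:singleton} for a countable dense set of free points and apply Fact \ref{fct:almost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We may assume that the sequence $(\mu_j)$ is dense in $\CM_G(X)$. Put $\mu_*=\sum_j2^{-j}\mu_j$. Take $W$ and $\CF_W$ from the preceding proof, with $\kappa$ weakly mixing and of entropy zero. We choose the maps $\Psi_k$ differently.

Suppose that $Y_k$ has been constructed. Choose a clopen partition $\CP_k$ of $Y_k$ into sets of $d_k$-diameter less than $2^{-k}$, refining the lift of $\CP_{k-1}$ if $k\ge1$. By Fact \ref{fct:onepoint}, the set $q_k^{-1}(\CF)\subset\CM_G(Y_k)$ contains exactly one measure over each $\mu\in\CM_G(X)$. The map $q_k$ is an isomorphism for this measure, and its conditional entropy over $X$ is zero. In particular, for the measure over $\mu_*$ there are $n_k$ and a finite $F_k$ such that the entropy of $\CP_k$, conditioned on $X$ and on the block $\eta[n_k,F_k]$ of the image under $q_k$, is less than $2^{-k}$.

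By Fact \ref{fct:usc} and compactness, $\CF$ has a neighborhood $\CU_k$ such that all $\lambda,\lambda'\in\CM_G(Y_k)$ with $q_k\lambda,q_k\lambda'\in\CU_k$ satisfy the following conditions, of which the first two are as in \cite{H}:
\begin{enumerate}
\item[(U1)] $h(\lambda,\CP_k|X)<2^{-k}$.
\item[(U2)] If $\lambda$ and $\lambda'$ have the same image on $X$, then $\sum_{P\in\CP_k}\abs{\lambda(P)-\lambda'(P)}<2^{-k}$.
\item[(U3)] If $\lambda$ lies over $\mu_*$, then the entropy of $\CP_k$ conditioned on $X$ and $\eta[n_k,F_k]$ is less than $2^{-k}$.
\end{enumerate}
Let $\Psi_{k+1}$ satisfy (P1), (P2) for $\CU_k$, and (P3$'$) for $\mu_*$ and $n_k$. By Fano's inequality, we can take $\eps$ in (P3$'$) so small that the block $\eta[n_k,F_k]$ of $\Psi_{k+1}(\omega)$ has conditional entropy less than $2^{-k}$ given $X$, for every invariant measure over $\mu_*$. We also require (P4), so that \eqref{eq:singleton} holds for a countable dense subset of $X$.

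Lifted to $Y$, the partitions $\CP_k$ refine one another and generate the Borel sets. By (P2), conditions (U1)--(U3) apply to the projection to $Y_k$ of any invariant measure on $Y$. So $\pi$ is principal by (U1) and faithful by (U2). By (U3), the preimage $\nu_*$ of $\mu_*$ has $H(\nu_*,\CP_k|X)<2^{1-k}$. This quantity is nondecreasing in $k$, so it vanishes, and $\pi$ is an isomorphism for $\nu_*$. The same holds for the preimage of each $\mu_j$, which is absolutely continuous with respect to $\nu_*$.

The set of all $\nu$ for which $\pi$ is an isomorphism equals $\bigcap_k\set{\nu:H(\nu,\CP_k|X)=0}$. It is a $G_\delta$ set by Fact \ref{fct:usc}, and $\pi$ maps it homeomorphically onto the required subset of $\CM_G(X)$. It remains to apply Fact \ref{fct:almost}.
\end{proof}

\subsection{Constructing the isomorphic extension}

\begin{proof}[Proof of Theorem \ref{thm:isomorphic}]
Let $(f_n)$ be a dense sequence in $C(X,[-2,2])$. Define a continuous function on $X\times\Arr$ by
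\[\en(x,\eta)=-\sum_n2^{-n}f_n(x)\,\eta_{n,e}+\frac12\sum_{n,m,h}2^{-n-m}J(h)\abs{\eta_{n,e}-\eta_{m,h}}.\]
We call $\eta$ a \emph{ground state over $x$} if
\begin{equation}\label{eq:ground}
\sum_{g\in G}\big(\en(gx,g\eta')-\en(gx,g\eta)\big)\ge0
\end{equation}
for every $\eta'$ which differs from $\eta$ in finitely many columns. For a fixed finite set of columns, this series converges absolutely and uniformly. Hence the set $Y$ of pairs $(x,\eta)$ such that $\eta$ is a ground state over $x$ is closed. It is clearly invariant. Put
\[\pi(x,\eta)=x,\qquad\phi(x,\eta)=\sum_n2^{-n}\eta_{n,e}.\]

To see that $\pi$ is onto, fix $x$ and finite sets $E_j$ increasing to $G$. On the compact set of arrays vanishing outside the columns $E_j$, minimize $\sum_g(\en(gx,g\eta)-\en(gx,0))$. Any limit point of the minimizers is a ground state over $x$.

Changing the single entry $\eta_{n,e}$ alters the terms of \eqref{eq:ground} which involve $J$ by at most $2^{-n}$ in total. So in a ground state $\eta_{n,e}=1$ if $f_n(x)>1$, and $\eta_{n,e}=0$ if $f_n(x)<-1$. By the density of $(f_n)$, a ground state determines $x$. Thus $Y$ embeds in $\Arr$ and is zero-dimensional.

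\medskip\noindent\emph{Ground states minimize the mean energy.}
Consider an invariant measure on triples $(x,\eta,\zeta)$, where $(x,\eta)\in Y$ and $\zeta\in\Arr$ is arbitrary. We claim that
\begin{equation}\label{eq:minimal}
\E\,\en(x,\eta)\le\E\,\en(x,\zeta).
\end{equation}
Let $\eta'$ equal $\zeta$ in the columns from a finite set $E$, and $\eta$ elsewhere. The sum in \eqref{eq:ground} differs from $\sum_{g\in E}(\en(gx,g\zeta)-\en(gx,g\eta))$ only in the terms for which exactly one of $g,hg$ lies in $E$. The difference is at most $\sum_hJ(h)\abs{E\sd h^{-1}E}$, which is $o(\abs{E})$ along a \Fo sequence. Integrating and dividing by $\abs{E}$ proves \eqref{eq:minimal}.

\medskip\noindent\emph{Ground states almost never cross.}
Now consider an invariant measure on triples $(x,\eta,\zeta)$ in which both arrays are ground states over $x$. For $a,b,a',b'\in\set{0,1}$ we have
\[\abs{(a\vee a')-(b\vee b')}+\abs{(a\wedge a')-(b\wedge b')}\le\abs{a-b}+\abs{a'-b'},\]
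with strict inequality if $a>a'$ and $b<b'$. Consequently
\[\en(x,\eta\vee\zeta)+\en(x,\eta\wedge\zeta)\le\en(x,\eta)+\en(x,\zeta).\]
Since $J$ is positive, this inequality is strict whenever $\eta_{n,e}>\zeta_{n,e}$ and $\eta_{m,h}<\zeta_{m,h}$ for some $n,m,h$. On the other hand, by \eqref{eq:minimal} the integral of the left side is at least that of the right side. So such $n,m,h$ almost never exist, and by invariance
\begin{equation}\label{eq:order}
\eta\le\zeta\ \text{ or }\ \eta\ge\zeta\quad\text{almost surely.}
\end{equation}

\medskip\noindent\emph{Properties \textup{(1)} and \textup{(2)}.}
Let $\nu,\nu'\in\CM_G(Y)$ be ergodic, with $\pi\nu=\pi\nu'$ and $\int\phi\,d\nu=\int\phi\,d\nu'$. Take their relatively independent joining over $X$. Suppose that the invariant event $\set{\eta\ge\zeta,\ \eta\ne\zeta}$ has positive probability. Conditioning on it gives an invariant measure whose marginals are still $\nu$ and $\nu'$, by ergodicity. Under this measure $\eta\ge\zeta$, and by invariance the arrays differ in column $e$ with positive probability. Then $\int\phi\,d\nu>\int\phi\,d\nu'$, a contradiction. By symmetry and \eqref{eq:order}, $\eta=\zeta$ almost surely. Thus $\nu=\nu'$, which proves (2).

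In particular, the relatively independent self-joining of any ergodic $\nu$ is concentrated on the diagonal. This means that the conditional measures of $\nu$ over $X$ are point masses, which proves (1).

\medskip\noindent\emph{Property \textup{(3)}.}
Let $\nu$ be any invariant measure on $Y$, with conditional measures $\nu_x$. A clopen partition $\CP$ is determined by some block $\eta[n,F]$, so $\CP^E$ is determined by $\eta[n,FE]$. Apply \eqref{eq:order} to the relatively independent self-joining of $\nu$. For almost every $x$, the values of this block which have positive measure $\nu_x$ are pairwise comparable. There are at most $n\abs{FE}+1$ of them, so (3) holds with $c=n\abs{F}$.
\end{proof}

\subsection{Faithful extensions cannot always be isomorphic}
We use the minimax theorem \cite{F} in the following form. If $\CC$ is convex, $\CN$ is compact and convex, and $L:\CC\times\CN\to\mathbb R$ is affine in each variable and continuous in the second, then $\inf_{\CC}\max_{\CN}L=\max_{\CN}\inf_{\CC}L$. The fixed point argument below is akin to the proof that $[0,1]^G$ has positive mean dimension \cite{LW}.

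\begin{proof}[Proof of Theorem \ref{thm:sharp}\,(1)]
Write the points of $X$ as $(\xi,x_0)$ with $\xi\in[0,1]^G$, and let $\pi:Y\to X$ be faithful and zero-dimensional. We regard functions on $X$ also as functions on $Y$. There is a continuous $\chi:Y\to\set{0,1}$ which equals $\xi_e$ wherever $\xi_e\in\set{0,1}$. Let $\CC$ be the convex set of continuous functions $u:X\to[0,1]$ with the same property.

We claim that for any $f_1,\ldots,f_m\in C(X,\mathbb R)$ and $\eps>0$ there is $u\in\CC$ with
\begin{equation}\label{eq:weak}
\abs{\int f_j(\chi-u)\,d\nu}<\eps\qquad\text{for all $j\le m$ and all }\nu\in\CM_G(Y).
\end{equation}
We may assume that the family $(f_j)$ is closed under change of sign. Let $\CN$ be the set of $m$-tuples $(\nu_j)$ of nonnegative invariant measures whose sum $\nu$ has mass one, and let $L(u,(\nu_j))=\sum_j\int f_j(\chi-u)\,d\nu_j$. By Fact \ref{fct:density}, $\nu_j=h_j\nu$ for some functions $h_j:X\to[0,1]$. Hence
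\[L(u,(\nu_j))=\int\Big(\sum_jf_jh_j\Big)\big(\E_\nu(\chi|X)-u\big)\,d\nu.\]
By the theorems of Luzin and Tietze, $\E_\nu(\chi|X)$ lies in the $L^1(\nu)$-closure of $\CC$. So $\inf_uL\le0$ for every tuple, and the minimax theorem gives \eqref{eq:weak}.

Fix an irrational $c\in(0,1)$ and a point $x_0\in X_0$. For $u\in\CC$, consider the continuous self-map of $[0,1]^G$ which replaces each $\xi_g$ by the point of $[0,1]$ nearest to $\xi_g+c-u(g(\xi,x_0))$. By Schauder's theorem it has a fixed point $\xi$. If $u(g(\xi,x_0))<c$, then $\xi_g=1$, which forces $u(g(\xi,x_0))=1$, a contradiction. The opposite inequality is excluded in the same way. So $u=c$ on an orbit closure, and hence almost everywhere for some invariant measure on $Y$. By \eqref{eq:weak}, this measure satisfies $\abs{\int f_j(\chi-c)\,d\nu}<\eps$ for $j\le m$.

By compactness there is $\nu\in\CM_G(Y)$ with $\int f(\chi-c)\,d\nu=0$ for all continuous $f$, that is, with $\E_\nu(\chi|X)=c$. By Fact \ref{fct:density} we can pass to an ergodic component with the same property. By Rokhlin's skew product theorem, the conditional measures of an ergodic extension are either nonatomic or uniform on finite sets. The second case is impossible because $c$ is irrational.
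\end{proof}

\begin{lem}\label{lem:borsuk}
For $G=\bigoplus_{\N}\Z/2\Z$ and for $G=\Z$ there is a free isometric system $X$ on which every continuous real function is constant along some orbit.
\end{lem}
\begin{proof}
For $\Z$ this is the case $k=1$ of a theorem of Dranishnikov and Levin \cite[Theorem B]{DL}. For the other group we use a classical Borsuk--Ulam argument (compare \cite{R}). Let $X$ be the product of the spheres $S^{2^{i-1}}$, $i\ge1$, and let the $i$th generator act antipodally on the $i$th factor.

Suppose that $u$ is constant on no orbit. By compactness, there is $k$ such that $u$ is constant on no orbit of the subgroup generated by the first $k$ generators. Fix the coordinates beyond the $k$th. The $2^k-1$ nontrivial Fourier coefficients of $u$ along these finite orbits form a nowhere vanishing section of a sum of line bundles over $\prod_{i\le k}\mathbb{RP}^{2^{i-1}}$. Let $t_1,\ldots,t_k$ be the standard generators of the mod $2$ cohomology ring. The top Stiefel--Whitney class of the bundle is the product of all nonzero linear forms in the $t_i$, which is the Moore determinant $\det\big(t_i^{2^{j-1}}\big)_{i,j\le k}$. In this ring it equals $\prod_it_i^{2^{i-1}}\ne0$, so no such section exists.
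\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,(2)]
Take $X$ from Lemma \ref{lem:borsuk}. Suppose that $\pi:Y\to X$ is faithful and zero-dimensional, and that every ergodic $\nu$ is isomorphic to $\pi\nu$. The action on $X$ is isometric and $G$ is abelian, so $\pi\nu$ has simple discrete spectrum. Then so does $\nu$, with the same eigenvalues. Hence all its eigenfunctions are lifted from $X$, and $\pi$ itself is an isomorphism for $\nu$. By Fact \ref{fct:density}, this holds for all invariant measures.

Fix $s\ne e$. As $Y$ is free, it is covered by finitely many clopen sets, each disjoint from its image under $s$. Go through these sets in order, keeping a point $y$ unless $sy$ or $s^{-1}y$ has already been kept. This gives a clopen set $A$ with $A\cap sA=\emptyset$ and $s^{-1}A\cup A\cup sA=Y$. Thus $\frac13\le\nu(A)\le\frac12$ for all $\nu\in\CM_G(Y)$.

For $u\in C(X,[0,1])$, the quantity
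\[L(u,\nu)=\int\abs{1_A-u}\,d\nu=\int(1_A+u-2u1_A)\,d\nu\]
is affine in each variable, and $\inf_uL(u,\nu)=0$ for every $\nu$. By the minimax theorem, some $u$ satisfies $L(u,\nu)<\frac13$ for all $\nu$. But $u$ is constant on an orbit closure, hence almost everywhere for some $\nu$. For this measure $L(u,\nu)\ge\min\set{\nu(A),1-\nu(A)}\ge\frac13$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and J. Wehr, \emph{Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. 130 (1990), 489--528.

\bibitem{B} V. Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported 1 (1988), 1--56.

\bibitem{D} T. Downarowicz, \emph{Faces of simplexes of invariant measures}, Israel J. Math. 165 (2008), 189--210.

\bibitem{DH1} T. Downarowicz and D. Huczek, \emph{Faithful zero-dimensional principal extensions}, Studia Math. 212 (2012), 1--19.

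\bibitem{DH2} T. Downarowicz and D. Huczek, \emph{Dynamical quasitilings of amenable groups}, Bull. Pol. Acad. Sci. Math. 66 (2018), 45--55.

\bibitem{DJLQ} T. Downarowicz, L. Jin, W. Lusky and Y. Qiao, \emph{Zero-dimensional isomorphic dynamical models}, arXiv:1811.02206.

\bibitem{DK} T. Downarowicz and O. Karpel, \emph{Dynamics in dimension zero. A survey}, arXiv:1610.02727.

\bibitem{DL} A. Dranishnikov and M. Levin, \emph{A free $\Z$-action by isometries on a compact metric space which is not embeddable into a cubical shift}, arXiv:2508.14628.

\bibitem{E} R. Engelking, \emph{Dimension Theory}, North-Holland, Amsterdam, 1978.

\bibitem{F} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.

\bibitem{FoW} M. Foreman and B. Weiss, \emph{An anti-classification theorem for ergodic measure preserving transformations}, J. Eur. Math. Soc. 6 (2004), 277--292.

\bibitem{FH} B. Frej and D. Huczek, \emph{Faces of simplices of invariant measures for actions of amenable groups}, Monatsh. Math. 185 (2018), 61--80.

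\bibitem{FuW} H. Furstenberg and B. Weiss, \emph{On almost 1--1 extensions}, Israel J. Math. 65 (1989), 311--322.

\bibitem{GK} E. Glasner and J. King, \emph{A zero-one law for dynamical properties}, Contemp. Math. 215 (1998), 231--242.

\bibitem{H} D. Huczek, \emph{Zero-dimensional extensions of amenable group actions}, arXiv:1503.02827.

\bibitem{KP} D. Kerr and M. Pichot, \emph{Asymptotic Abelianness, weak mixing, and property T}, J. Reine Angew. Math. 623 (2008), 213--235.

\bibitem{KS} D. Kerr and G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. 374 (2020), 1--31.

\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000), 1--24.

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem{R} E. Ramos, \emph{Equipartition of mass distributions by hyperplanes}, Discrete Comput. Geom. 15 (1996), 147--167.

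\bibitem{W} B. Weiss, \emph{Strictly ergodic models for dynamical systems}, Bull. Amer. Math. Soc. 13 (1985), 143--146.

\end{thebibliography}

\end{document}
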